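\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\renewcommand\labelenumi{(\roman{enumi})}

\title{A Polynomial-Size Linear Program for\\ Multi-Source Multi-Sink Flows Over Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transshipment over time sends given supplies from several sources to several sinks within a given time horizon. Since the work of Hoppe and Tardos, feasibility can be decided in polynomial time by submodular function minimization. The known linear programs for the problem, however, either have one constraint for every set of terminals or grow with the time horizon. We show that time can be removed from the size of the linear program. For every network with $m$ arcs and integral capacities at most $U$, the polytope of feasible supplies and demands has an exact extended formulation of size polynomial in $m$ and $U$, whatever the transit times and the time horizon are. The formulation folds the time axis modulo small integers at every binary scale. For arbitrary capacities we obtain polynomial-size formulations that keep the time horizon exact and lose a factor of $1-\varepsilon$ in the amount of flow, for every fixed $\varepsilon>0$.
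\end{abstract}

\section{Introduction}

Evacuation plans, production schedules and traffic models all move flow from many origins to many destinations through a network in which travel takes time. For static flows, several terminals are no harder than two, and the problem has a linear program with one variable per arc. For flows over time the step from two terminals to many is a serious one. Sering and Skutella~\cite{SS18} reduce multi-terminal \emph{Nash} flows over time to static objects of small size. They contrast this with the corresponding optimization problem, where the usual reduction by a super-source and a super-sink fails. We study that optimization problem and ask whether it has a small static description of any kind.

\subparagraph{Transshipments over time.}
Ford and Fulkerson~\cite{FF58} compute a maximum flow over time from one source to one sink by a single static min-cost flow. For several terminals, Klinz observed that supplies and demands can be met in time if, and only if, no set of terminals has more net supply than it can send to the other terminals; see~\cite{HT00,Sku24}. The feasible vectors of supplies and demands therefore form the base polytope of a submodular function. Hoppe and Tardos~\cite{HT00} built the first polynomial algorithm on this fact. Faster algorithms are due to Schl\"oter and Skutella~\cite{SchS17} and to Schl\"oter, Skutella, and Tran~\cite{SST22}; see also Kamiyama~\cite{Kam26}. To our knowledge, every exact polynomial algorithm for general networks relies on submodular function minimization.

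\subparagraph{Linear programming formulations.}
Klinz's description has exponentially many inequalities. The time-expanded network gives a second description, whose size is proportional to the time horizon and hence exponential in the input length, even for unit capacities. Small exact formulations are known for restricted transit times, such as zero transit times~\cite{Fle01}, uniform path lengths~\cite{HHS07}, and uniform arc lengths in temporal networks~\cite{SC24}. For general transit times, the condensed networks of Fleischer and Skutella~\cite{FS07} have polynomial size, but they exceed the time horizon by a factor of $1+\varepsilon$.

On the dual side, cuts over time form a mixed-integer set of the type studied by Conforti, Di~Summa, Eisenbrand, and Wolsey~\cite{CDEW09}. Their formulation is small if the coordinates of the vertices have few distinct fractional parts. This condition fails in our setting. Nor does a small formulation follow from polynomial solvability: Rothvo\ss{} proved exponential lower bounds for the matching polytope~\cite{Rot17} and for some matroid base polytopes~\cite{Rot13}.

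\subparagraph{Our contribution.}
We prove that, in every network with $m$ arcs and capacities in $\{1,\dots,U\}$, the feasible supplies and demands are the projection of a linear system of size polynomial in $m$ and $U$ (Theorem~\ref{thm:main}). The size does not depend on the transit times or the time horizon, which may be arbitrary reals. For integral data, a formulation can be written down in time polynomial in $m$, $U$, and the logarithm of the time horizon (Theorem~\ref{thm:integral}). So for polynomially bounded capacities, one explicit linear program of polynomial size decides feasibility, or chooses supplies and demands optimally under arbitrary linear side constraints. Neither submodular function minimization nor a separation oracle is needed. To our knowledge, no such formulation was known even for unit capacities.

For arbitrary capacities we approximate the polytope within a factor of $1-\varepsilon$ by a formulation of size $(m/\varepsilon)^{O(1/\varepsilon)}$, without changing the time horizon (Theorem~\ref{thm:approx}). We do not obtain an exact formulation of size polynomial in $\log U$. Moreover, the degree of our polynomial is well above one hundred, so the result is structural and does not give a faster algorithm.

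We use several known tools: local distributions in the style of Sherali and Adams~\cite{SA90}, hashing modulo small integers~\cite{FKS84}, path polytopes of dynamic programs~\cite{MRC90}, Martin's dualization of a separation problem~\cite{Mar91}, and monotonicity of submodular minimizers~\cite{Top78}. The new ingredient is a proof that the slack of a cut pays for all errors caused by hashing, so that the resulting relaxation is exact.

\subparagraph{Outline.}
Section~\ref{sec:ways} explains informally why merging time layers fails and what we do instead. Section~\ref{sec:cuts} collects the facts on flows and cuts over time that we need. Section~\ref{sec:folded} constructs the linear program for integral data, and Section~\ref{sec:general} extends it to arbitrary transit times and capacities. Proofs that are not given in the text are in the appendix.

\section{Ways of Shrinking a Time-Expanded Network}\label{sec:ways}

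A cut in the time-expanded network assigns to every node the time from which it lies on the source side. The obvious way to shrink the network is to keep only a few points in time at each node and to merge the layers in between. This is exact if, for every set of terminals, some minimum cut uses only the points that were kept. Exponentially many points can be necessary for this.

\begin{example}\label{ex:many}
Take nodes $v_0,\dots,v_r$, sources $s_0,\dots,s_r$, sinks $t_0,\dots,t_r$, and time horizon $2^{r+1}$. There is an arc $s_0v_0$ of transit time $1$ and an arc $v_rt_0$ of transit time $0$. For $i=1,\dots,r$ there are arcs $s_iv_{i-1}$, $v_{i-1}v_i$, and $v_it_i$ of transit time $0$, and a second, slow arc $v_{i-1}v_i$ of transit time $2^i$. The arc $v_rt_0$ has capacity $1$, and all others have capacity $2$.

For $I\subseteq\{1,\dots,r\}$, consider a maximum flow over time that may use only the terminals $s_i,t_i$ with $i\in I\cup\{0\}$. Send two units of static flow from $s_i$ to $t_i$ along the fast arcs for each $i\in I$. Send one unit from $s_0$ to $t_0$, using the slow arc exactly for $i\in I$. This flow satisfies complementary slackness with the cut that assigns time $1+\sum_{i\in I,\,i\le j}2^i$ to $v_j$. The arcs on the path from $s_0$ to $v_r$ are neither empty nor saturated, so every minimum cut assigns these times. Hence $2^r$ different times occur at $v_r$.
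\end{example}

The situation changes once the supplies and demands are fixed. We show that there is then a set $Z$ of polynomially many \emph{reference times} such that the earliest minimum cut of any terminal set is close to $Z$, where the distance is bounded in terms of the slack of Klinz's inequality for that set. A time grid that is fine near $Z$ and geometrically coarser away from $Z$ has polynomial size, and its rounding errors are a small fraction of the slack.

This grid cannot be used directly, because it depends on the supplies and demands, and the formulation must not. We therefore \emph{fold} the time axis. For each resolution $2^\ell$, the linear program compares times $\theta$ only through $\floor{\theta/2^\ell}\bmod q$. For every $Z$, some small modulus $q$ keeps the cells of its grid apart. Times far from $Z$ can still be mistaken for times near $Z$, but only at resolutions much finer than their distance from $Z$. The resulting error is again a small fraction of the slack. The main work is to carry out this argument for fractional solutions of the linear program, which need not be mixtures of cuts.

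\section{Flows and Cuts Over Time}\label{sec:cuts}

Let $G=(V,E)$ be a directed graph with $n$ nodes and $m$ arcs, without loops or isolated nodes. Arc $e$ has transit time $\tau_e\ge0$ and capacity $\nu_e>0$. The set $S\subseteq V$ of $k\ge2$ \emph{terminals} is partitioned into sources $S^+$ and sinks $S^-$. As usual, no arc enters a source or leaves a sink. The time horizon is $T>0$. We write $\delta^+(v)$ and $\delta^-(v)$ for the arcs leaving and entering $v$, $\deg(v)$ for their total number, and $a^+$ for $\max\{a,0\}$.

\subparagraph*{Flows over time}
A \emph{flow over time} consists of measurable functions $f_e\colon\R\to[0,\nu_e]$ that vanish outside $[0,T-\tau_e)$ and satisfy
\[
\sum_{e\in\delta^-(v)}f_e(\theta-\tau_e)=\sum_{e\in\delta^+(v)}f_e(\theta)
\qquad\text{for all $v\in V\setminus S$ and almost all $\theta$.}
\]
A vector $b\in\R^S$ is \emph{feasible} if there is a flow over time in which the net amount leaving each terminal $s$ is $b_s$. Let $\B$ be the set of feasible vectors. An \emph{extended formulation} of $\B$ is a system of linear equations and inequalities in $b$ and auxiliary variables whose solution set projects onto $\B$. Its \emph{size} is the number of variables and constraints.

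\subparagraph*{Cuts over time}
A \emph{cut} is a vector $\alpha\in[0,T]^V$ with $\alpha_s\in\{0,T\}$ for all $s\in S$. Its \emph{late set} is $H(\alpha):=\{s\in S\mid\alpha_s=T\}$. The \emph{gap} of arc $e=vw$ and the \emph{capacity} of the cut are
\[
g_e(\alpha):=\alpha_w-\alpha_v-\tau_e
\qquad\text{and}\qquad
c(\alpha):=\sum_{e\in E}\nu_e\,g_e(\alpha)^+ .
\]
Every summand is a convex function of a difference of two coordinates. Hence $c$ is convex and submodular on $\R^V$, that is, $c(\alpha\wedge\alpha')+c(\alpha\vee\alpha')\le c(\alpha)+c(\alpha')$ for the componentwise minimum and maximum. For $H\subseteq S$ let $c(H)$ be the minimum capacity of a cut with late set $H$. For $X\subseteq S$ let $o(X)$ be the maximum amount that a flow over time can send from $S^+\cap X$ to $S^-\setminus X$. We use the following classical facts; see~\cite{Sku24} for proofs that allow real data.

\begin{theorem}[Ford and Fulkerson~\cite{FF58}; Klinz, see~\cite{HT00}]\label{thm:known}\leavevmode
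\begin{enumerate}
\item $o(X)$ equals $c(S\setminus X)$. It also equals the maximum of $T|x|-\sum_e\tau_ex_e$ over all static flows $0\le x\le\nu$ from $S^+\cap X$ to $S^-\setminus X$, where $|x|$ is the flow value.
\item The function $o$ is submodular, and $\B=\{b\mid b(S)=0,\ b(X)\le o(X)\text{ for all }X\subseteq S\}$.
\end{enumerate}
\end{theorem}

Thus $b$ is feasible if, and only if, $b(S)=0$ and $c(H)+b(H)\ge0$ for all $H\subseteq S$.

Until the end of Section~\ref{sec:folded}, all data are integral, $\nu_e\le U$, and $L$ is the smallest integer with $T<2^L$. We may assume $\tau_e\le T$. We also assume that every non-terminal node has an arc of transit time $0$ to a sink. This is achieved by adding a new sink with such arcs of capacity $1$, and fixing its demand to $0$ in the final formulation.

\subparagraph*{Earliest minimum cuts}
Minimum cuts are not unique. We work with the earliest one, whose minimality is certified by a static flow. Call $y_e\in[0,\nu_e]$ \emph{compatible} with $\alpha$ if $y_e=\nu_e$ in case $g_e(\alpha)>0$, and $y_e=0$ in case $g_e(\alpha)<0$.

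\begin{lemma}\label{lem:earliest}
For every $H\subseteq S$ there is a componentwise smallest cut $\kappa^H$ among those with late set $H$ and capacity $c(H)$. It is integral and has the following properties.
\begin{enumerate}
\item $c(\alpha)\ge c(H)+\kappa^H_v-\alpha_v$ for all $v\in V$ and all cuts $\alpha$ with late set $H$.
\item For every $\eta\in[0,1/n]$ there are values $(y_e)_{e\in E}$, compatible with $\kappa^H$, whose net outflow at every non-terminal node is $\eta$.
\end{enumerate}
\end{lemma}

Since capacities are integral, moving any set of nodes to an earlier time raises the capacity at rate at least $1$. Both properties follow from this. [Proof in~\ref{ap:earliest}.]

\subparagraph*{Reference times}
Fix $b\in\B$. The \emph{slack} of $H\subseteq S$ is $\sigma(H):=c(H)+b(H)\ge0$. For distinct terminals $i,j$ and $\mu>0$ put
\[
\gamma(i,j):=\min\{\sigma(H)\mid i\in H,\ j\notin H\},
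\qquad
H_{i,\mu}:=\{i\}\cup\{j\ne i\mid\gamma(i,j)>\mu\}.
\]
The numbers $\gamma(i,j)$ are the exchange capacities of $b$ known from submodular optimization~\cite{Fuj05}. The set of \emph{reference times} of $b$ is
\[
Z:=\{0,T\}\cup\bigl\{\kappa_v^{H_{i,\mu}}\bigm| v\in V,\ i\in S,\ \mu>0\bigr\}.
\]
For fixed $i$ the sets $H_{i,\mu}$ are nested, so $|Z|\le K:=nk^2+2$. Let $d(\theta)$ denote the distance of $\theta$ from $Z$. The next lemma says that unions of these sets create no essentially new times.

\begin{lemma}\label{lem:union}
Let $\mu>0$, $\Gamma\subseteq S$, and $J:=\bigcup_{i\in\Gamma}H_{i,\mu}$. For every node $v$,
\[
\kappa^J_v\le\max\bigl(\{0\}\cup\{\kappa_v^{H_{i,\mu}}\mid i\in\Gamma\}\bigr)+k^2\mu .
\]
\end{lemma}

By submodularity, the componentwise maximum of the cuts $\kappa^{H_{i,\mu}}$ has small slack, and Lemma~\ref{lem:earliest}\,(i) applies to it. [Proof in~\ref{ap:union}.]

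\section{Folded Cuts}\label{sec:folded}

We first define a relaxation of the set of earliest minimum cuts. It does not depend on $b$. We then show that no solution of the relaxation separates a feasible $b$.

\subparagraph*{The relaxation}
A \emph{scope} is a pair $(W,e)$ of an arc $e$ and a set $W$ of at most four nodes that includes both ends of $e$. A \emph{state} of the scope is a pair $(\alpha,y)$, where $\alpha\in\{0,\dots,T\}^W$ has entries in $\{0,T\}$ on $W\cap S$, and $y\in\{0,\nu_e\}$ is compatible with $\alpha$. Note that $y\,g_e(\alpha)=\nu_e\,g_e(\alpha)^+$ in every state. For a terminal $s$ we write $\zeta_s:=\alpha_s/T$.

Let $q$ be a positive integer. For a nonempty set $X$ of nodes, a level $\ell\in\{0,\dots,L\}$, and $r\in(\Z/q\Z)^X$, the corresponding \emph{test on $X$} is
\[
\chi(\alpha):=\begin{cases}1&\text{if }\floor{\alpha_x/2^\ell}\equiv r_x\pmod q\text{ for all }x\in X,\\0&\text{otherwise.}\end{cases}
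\]
We consider one probability distribution on the states of each scope. For $e=vw$, the expectation in scope $(X\cup\{v,w\},e)$ is denoted by $\E_{X,e}$. For every set $X$ of one to three nodes we fix one scope containing $X$ and denote its expectation by $\E_X$.

\begin{definition}[Folded cut]\label{def:folded}
Such a family of distributions is a \emph{$q$-folded cut} if it satisfies the following two conditions.
\begin{itemize}
\item[(F1)] Every test on a set $X$ has the same expectation in all scopes containing $X$.
\item[(F2)] For every set $X$ with $|X|\le3$, every non-terminal $x\in X$, and every test $\chi$ on $X$,
\[
\sum_{e\in\delta^+(x)}\E_{X,e}[y\chi]-\sum_{e\in\delta^-(x)}\E_{X,e}[y\chi]=\frac1{2n}\,\E_X[\chi].
\]
\end{itemize}
Its \emph{profile} is the pair $(z,\omega)$ with $z_s:=\E_{\{s\}}[\zeta_s]$ for $s\in S$ and $\omega:=\sum_{e\in E}\E_{\emptyset,e}[y\,g_e]$. The set of all profiles of $q$-folded cuts is denoted by $R_q$.
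\end{definition}

Condition (F1) says that the scopes agree on the folded time axis. Condition (F2) is the certificate from Lemma~\ref{lem:earliest}\,(ii), conditioned on the outcome of a test.

\begin{lemma}\label{lem:size}
The set $R_q$ contains $(\mathbf 1_H,c(H))$ for every $H\subseteq S$. It is the linear image of a polytope $\{\lambda\ge0\mid A\lambda=a\}$ that can be written down in time polynomial in $m$, $L$, $q$, and $\log U$.
\end{lemma}

A scope has exponentially many states. But they are the paths of a small acyclic graph that reads the binary digits of $\alpha$, and all relevant expectations are linear in the induced flow. [Proof in~\ref{ap:size}.]

\subparagraph*{Approximation on the folded time axis}
Throughout, Lipschitz constants refer to the maximum norm on $\{0,\dots,T\}^X$. We use the parameters
\begin{equation}\label{eq:parameters}
N:=2nmU,\qquad M:=11N^2k^4mU,\qquad D:=8000\,KLM,\qquad Q:=20(KLD)^2 .
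\end{equation}
They are polynomial in $m$, $U$, and $L$, and they do not depend on $b$.

\begin{lemma}\label{lem:folding}
For every $b\in\B$ there is a modulus $q\le Q$ with the following property. For every nonempty set $X$ of nodes and every $\Lambda$-Lipschitz function $\Phi\colon\{0,\dots,T\}^X\to\R$, there is a linear combination $\hat\Phi$ of tests on $X$ such that
\[
|\hat\Phi(\alpha)-\Phi(\alpha)|\le\frac{2\Lambda}{D}\,\max_{x\in X}d(\alpha_x)\qquad\text{for all }\alpha\in\{0,\dots,T\}^X .
\]
\end{lemma}

The function $\Phi$ is expanded along dyadic cells that become finer near $Z$, as in a Whitney decomposition, and each cell is replaced by its test. There is no error at the reference times. [Proof in~\ref{ap:folding}.]

\subparagraph*{Exactness of the relaxation}
Fix $b\in\B$, a modulus $q$ as in Lemma~\ref{lem:folding}, and a $q$-folded cut with profile $(z,\omega)$. Let $\Delta$ be the maximum, over all scopes $(W,e)$, of the expectation of $\max_{x\in W}d(\alpha_x)$. Put
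\[
\beta:=4\Delta/D .
\]
By Lemma~\ref{lem:folding}, conditions (F1) and (F2) extend from tests to Lipschitz functions, with errors proportional to $\beta$. [See Lemma~\ref{lem:errors} in~\ref{ap:errors}.] The first consequence is that a folded cut has almost as much slack as a mixture of true cuts. For distinct terminals let $p_{ij}:=\E_{\{i,j\}}[\zeta_i(1-\zeta_j)]$.

\begin{lemma}\label{lem:slack}
For all distinct $i,j\in S$ we have $\omega+b^\top z\ge\gamma(i,j)\,p_{ij}-8mU\beta$.
\end{lemma}

This is weak duality between flows and cuts over time, applied to the cumulative flow on each arc. [Proof in~\ref{ap:slack}.] The second consequence is that a folded cut without slack must stay close to the reference times.

\begin{lemma}\label{lem:pinning}
If $\omega+b^\top z\le0$, then $\Delta\le1844\,KLM\beta$.
\end{lemma}

Suppose that a node $v$ is cut at a time $\theta$ far from $Z$. Let $J$ be the union of those sets $H_{i,\mu}$ whose cuts at $v$ lie before $\theta$. By Lemma~\ref{lem:union}, the cut $\kappa^J$ also lies before $\theta$ at $v$. Earliest minimum cuts are monotone in the late set, so some terminal $i\notin J$ is late. The cut of $H_{i,\mu}$ lies after $\theta$ at $v$, so some $j\in H_{i,\mu}$ is not late. Such a pair has large $\gamma(i,j)$, and Lemma~\ref{lem:slack} bounds its probability. Condition (F2) makes the two monotonicity steps valid for folded cuts. [See Lemma~\ref{lem:compare} in~\ref{ap:compare}; the full proof is in~\ref{ap:pinning}.]

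Since $\beta$ is a very small multiple of $\Delta$, the two lemmas force all errors to vanish.

\begin{theorem}\label{thm:integral}
For integral transit times, an integral time horizon $T$, and capacities in $\{1,\dots,U\}$, an extended formulation of $\B$ can be constructed in time polynomial in $m$, $U$, and $\log T$.
\end{theorem}

\begin{proof}
Let $R:=R_1\cap\dots\cap R_Q$. We claim that
\begin{equation}\label{eq:polar}
\B=\{b\in\R^S\mid b(S)=0\text{ and }\omega+b^\top z\ge0\text{ for all }(z,\omega)\in R\}.
\end{equation}
The right-hand side is contained in $\B$ by Theorem~\ref{thm:known}, because $R$ contains all points $(\mathbf 1_H,c(H))$. Conversely, let $b\in\B$ and suppose that $\omega+b^\top z<0$ for some $(z,\omega)\in R$. Take $q$ from Lemma~\ref{lem:folding} and a $q$-folded cut with this profile. Lemma~\ref{lem:pinning} and~\eqref{eq:parameters} give
\[
\Delta\le1844\,KLM\cdot\frac{4\Delta}{D}=\frac{7376}{8000}\,\Delta .
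\]
Hence $\Delta=0$ and $\beta=0$. Lemma~\ref{lem:slack} now yields $\omega+b^\top z\ge0$, a contradiction. This proves~\eqref{eq:polar}.

Combine the systems of Lemma~\ref{lem:size} for $q=1,\dots,Q$ and equate their profiles. This gives a representation $R=\{(P\lambda,h^\top\lambda)\mid A\lambda=a,\ \lambda\ge0\}$ of polynomial size, with a nonempty and bounded set of solutions $\lambda$. As in~\cite{Mar91}, linear programming duality turns~\eqref{eq:polar} into
\[
\B=\{b\mid\text{there is $u$ with } b(S)=0,\ A^\top u\le h+P^\top b,\ a^\top u\ge0\}.\qedhere
\]
\end{proof}

\section{Arbitrary Transit Times and Capacities}\label{sec:general}

The base polytope of a sum of submodular functions is the Minkowski sum of their base polytopes~\cite{Fuj05}. Extended formulations of the summands combine to one of the sum, with additive size. So it suffices to write $o$ as a nonnegative combination of functions to which Theorem~\ref{thm:integral} applies.

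\subparagraph*{Removing the dependence on time}
The following is our main result.

\begin{theorem}\label{thm:main}
For capacities in $\{1,\dots,U\}$, arbitrary real transit times, and an arbitrary time horizon, $\B$ has an extended formulation of size polynomial in $m$ and $U$.
\end{theorem}

Optimality of a static flow depends only on the signs of the cycle lengths, an observation familiar from the work of Frank and Tardos~\cite{FT87}. We decompose $(\tau,T)$ into at most $m+1$ integral vectors that respect all these signs and have entries of $O(m\log m)$ bits. The function $o$ is linear along this decomposition. [Proof in~\ref{ap:main}.]

\subparagraph*{Large capacities}
If the capacities differ by exponential factors, we still obtain an approximation with the exact time horizon.

\begin{theorem}\label{thm:approx}
For every network with positive real capacities and every $\varepsilon\in(0,1)$, there is a polytope $\tilde\B$ with $(1-\varepsilon)\B\subseteq\tilde\B\subseteq\B$ that has an extended formulation of size $(2m/\varepsilon)^{O(1/\varepsilon)}$.
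\end{theorem}

We group the arcs into overlapping bands of comparable capacity and average over the bands, in the manner of Baker's shifting technique~\cite{Bak94}. [Proof in~\ref{ap:approx}.]

\section{Conclusion and Outlook}

For polynomially bounded capacities, the feasibility of multi-terminal flows over time is described exactly by a linear program of polynomial size, even though exponentially many points in time can be needed to list the minimum cuts. Three questions remain. The first is whether the dependence on $U$ can be made logarithmic. In our proof, folding errors are proportional to the largest capacity, while the slack that pays for them is only guaranteed to grow at rate $1$. The second is whether there is a formulation of moderate degree. The third is whether the reference times lead to a faster algorithm for quickest transshipments.

\appendix

\section{Additional Lemmas}

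In this section, $b$, $q$, the $q$-folded cut, and $\beta$ are fixed as in Section~\ref{sec:folded}.

\subsection{Consistency and conservation for Lipschitz functions}\label{ap:errors}

\begin{lemma}\label{lem:errors}
Let $\Phi\colon\{0,\dots,T\}^X\to\R$ be $\Lambda$-Lipschitz.
\begin{enumerate}
\item The expectations of $\Phi$ in any two scopes containing $X$ differ by at most $\Lambda\beta$. They are equal if $X\subseteq S$.
\item If $|X|\le3$ and $x\in X\setminus S$, then
\[
\Bigl|\sum_{e\in\delta^+(x)}\E_{X,e}[y\Phi]-\sum_{e\in\delta^-(x)}\E_{X,e}[y\Phi]-\frac1{2n}\E_X[\Phi]\Bigr|\le U\deg(x)\,\Lambda\beta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\hat\Phi$ from Lemma~\ref{lem:folding}. In every scope containing $X$, the expectation of $|\hat\Phi-\Phi|$ is at most $2\Lambda\Delta/D=\Lambda\beta/2$. It is zero if $X\subseteq S$, because $0,T\in Z$. By linearity, (F1) and (F2) hold exactly for $\hat\Phi$. This gives (i). Since $0\le y\le U$, the error in (ii) is at most $(U\deg(x)+\frac1{2n})\Lambda\beta/2\le U\deg(x)\Lambda\beta$.
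\end{proof}

\subsection{Comparing a folded cut with an earliest minimum cut}\label{ap:compare}

\begin{lemma}\label{lem:compare}
Let $C$ be a set of at most two nodes, $v\in C\setminus S$, $H\subseteq S$, and $h>0$. Let $\pi\colon\{0,\dots,T\}^C\to[0,1]$ be $(2/h)$-Lipschitz.
\begin{enumerate}
\item If $\alpha_v\ge\kappa^H_v+h$ whenever $\pi(\alpha)>0$, then
\[
h\,\E_C[\pi]\le N\Bigl(h\sum_{s\in S\setminus H}\E_{C\cup\{s\}}[\pi\zeta_s]+12\beta\Bigr).
\]
\item If $\alpha_v\le\kappa^H_v-h$ whenever $\pi(\alpha)>0$, then
\[
h\,\E_C[\pi]\le N\Bigl(h\sum_{s\in H}\E_{C\cup\{s\}}[\pi(1-\zeta_s)]+12\beta\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\kappa:=\kappa^H$, and let $\bar y$ be given by Lemma~\ref{lem:earliest}\,(ii) for $\eta=0$. For every node $x$ define
\[
\Phi_x:=\pi\cdot\min\{h,(\alpha_x-\kappa_x)^+\}.
\]
This is a nonnegative $3$-Lipschitz function of the coordinates in $C\cup\{x\}$.

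Consider an arc $e=xx'$ and a state of the scope $(C\cup\{x,x'\},e)$. If $\Phi_{x'}>\Phi_x$, then $\alpha_{x'}-\kappa_{x'}>\alpha_x-\kappa_x$, that is, $g_e(\alpha)>g_e(\kappa)$. So $g_e(\alpha)>0$ or $g_e(\kappa)<0$, and compatibility gives $y\ge\bar y_e$ in both cases. In the same way, $\Phi_{x'}<\Phi_x$ implies $y\le\bar y_e$. Therefore
\[
(y-\bar y_e)(\Phi_{x'}-\Phi_x)\ge0 .
\]
Take expectations, sum over all arcs, and collect the terms by node. We obtain $\sum_{x\in V}\Theta_x\ge0$, where
\[
\Theta_x:=\sum_{e\in\delta^-(x)}\E_{C,e}[(y-\bar y_e)\Phi_x]-\sum_{e\in\delta^+(x)}\E_{C,e}[(y-\bar y_e)\Phi_x].
\]
For a non-terminal $x$, apply Lemma~\ref{lem:errors}\,(ii) to the terms with $y$ and Lemma~\ref{lem:errors}\,(i) to the terms with $\bar y$, both with $X=C\cup\{x\}$. The net outflow of $\bar y$ at $x$ is zero, so
\[
\Theta_x\le-\frac1{2n}\E_{C\cup\{x\}}[\Phi_x]+6U\deg(x)\beta .
\]
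For a terminal $s$, the bound $|y-\bar y_e|\le U$ and Lemma~\ref{lem:errors}\,(i) give
\[
\Theta_s\le U\deg(s)\bigl(\E_{C\cup\{s\}}[\Phi_s]+3\beta\bigr).
\]
The degrees sum to $2m$, and each is at most $m$. Dropping the expectations of all non-terminals other than $v$, we get
\[
\frac1{2n}\E_C[\Phi_v]\le mU\sum_{s\in S}\E_{C\cup\{s\}}[\Phi_s]+12mU\beta .
\]
By assumption $\Phi_v=h\pi$. In every state, $\Phi_s=0$ for $s\in H$ and $\Phi_s\le h\pi\zeta_s$ for $s\in S\setminus H$. Since $N=2nmU$, this proves (i).

(ii) Now take $\bar y$ for $\eta=1/n$ and $\Phi_x:=\pi\cdot\min\{h,(\kappa_x-\alpha_x)^+\}$. Exchanging the roles of $\alpha$ and $\kappa$ above gives $(\bar y_e-y)(\Phi_{x'}-\Phi_x)\ge0$. Define $\Theta_x$ with $\bar y_e-y$ in place of $y-\bar y_e$. Since $\frac1n-\frac1{2n}=\frac1{2n}$, the same bounds on $\Theta_x$ and $\Theta_s$ hold. Finally, $\Phi_v=h\pi$, and in every state $\Phi_s=0$ for $s\in S\setminus H$ and $\Phi_s\le h\pi(1-\zeta_s)$ for $s\in H$.
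\end{proof}

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:earliest}}\label{ap:earliest}

\begin{proof}
Consider $c$ on the affine space of all $\alpha\in\R^V$ that equal $T$ on $H$ and $0$ on $S\setminus H$. Truncating all entries to $[0,T]$ increases no summand of $c$, since $\tau\ge0$. If some $\alpha_v$ is negative, truncation strictly decreases the summand of the arc of transit time $0$ from $v$ to a sink. So the minimum over the affine space is $c(H)$, and all minimizers are nonnegative. They form a closed set, which by submodularity is closed under $\wedge$. Hence there is a smallest minimizer $\kappa$, and $\kappa\le T\mathbf 1$ by truncation.

Let $\theta$ be uniform in $[0,1)$. The gap of an arc under $\floor{\kappa+\theta\mathbf 1}$ has mean $g_e(\kappa)$ and takes only the values obtained by rounding $g_e(\kappa)$ up or down. The positive part is linear between consecutive integers, so the expected capacity is $c(\kappa)$. Thus almost every such rounding is a minimizer. The rounding $\floor\kappa$ has positive probability, so $\kappa=\floor\kappa$.

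For a direction $\xi\in\R^V$ that vanishes on $S$, let $c'(\xi)$ be the directional derivative of $c$ at $\kappa$. It is a sum, over the arcs $vw$, of positively homogeneous functions of $\xi_w-\xi_v$. Decomposing $\xi$ into its level sets therefore gives
\[
c'(\xi)=\int_0^\infty c'\bigl(\mathbf 1_{\{\xi>t\}}\bigr)\,\mathrm dt+\int_0^\infty c'\bigl(-\mathbf 1_{\{\xi<-t\}}\bigr)\,\mathrm dt .
\]
The first integrand is nonnegative. The second is an integer, because capacities are integral. It is positive whenever the set $\{\xi<-t\}$ is nonempty, since otherwise a short step would lead to a smaller minimizer of the piecewise linear function $c$. Hence
\[
c'(\xi)\ge\max_{v\in V}\,(-\xi_v)^+ .
\]
By convexity this implies (i). It also shows that, for $0\le\eta\le1/n$, all directional derivatives of $c(\alpha)+\eta\sum_{v\notin S}\alpha_v$ at $\kappa$ are nonnegative. So $0$ is a subgradient of this function on the affine space. The subgradients of $g\mapsto\nu_eg^+$ at $g_e(\kappa)$ are exactly the compatible values $y_e$. Thus there are compatible values with $\sum_{e\in\delta^-(v)}y_e-\sum_{e\in\delta^+(v)}y_e+\eta=0$ for all $v\notin S$, which is (ii).
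\end{proof}

\subsection{Proof of Lemma~\ref{lem:union}}\label{ap:union}

\begin{proof}
For a cut $\alpha$ put $\sigma(\alpha):=c(\alpha)+b(H(\alpha))$. This function is submodular, and it is nonnegative because $b$ is feasible. Consequently, the slack of a componentwise minimum or maximum of cuts is at most the sum of their slacks. Applied to minimum cuts, this gives the same bound for intersections of sets. Note also that $\sigma(\emptyset)=\sigma(S)=0$.

For every terminal $j\notin H_{i,\mu}$ choose a set that contains $i$, misses $j$, and has slack at most $\mu$. Each of these sets contains $H_{i,\mu}$ by the definition of $\gamma$. So $H_{i,\mu}$ is the intersection of $S$ and fewer than $k$ such sets, and $\sigma(H_{i,\mu})\le k\mu$.

Let $\alpha$ be the componentwise maximum of the zero vector and the cuts $\kappa^{H_{i,\mu}}$, $i\in\Gamma$. Then $H(\alpha)=J$ and $\sigma(\alpha)\le k^2\mu$. By Lemma~\ref{lem:earliest}\,(i),
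\[
\kappa^J_v-\alpha_v\le c(\alpha)-c(J)=\sigma(\alpha)-\sigma(J)\le k^2\mu .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:size}}\label{ap:size}

\begin{proof}
Given $H$, take $(y_e)$ from Lemma~\ref{lem:earliest}\,(ii) for $\eta=\frac1{2n}$. In scope $(W,e)$ let $\alpha$ be the restriction of $\kappa^H$. Let $y=\nu_e$ with probability $y_e/\nu_e$, and $y=0$ otherwise. This is a $q$-folded cut with profile $(\mathbf 1_H,c(H))$.

For the second statement fix a scope $(W,e)$ with $e=vw$. We build an acyclic graph with layers $L,L-1,\dots,0$, in which the paths from a start node to an end node correspond to the states. The arcs from the start node to layer $L$ choose $y$ and the values of the terminals in $W$. The arcs from layer $\ell+1$ to layer $\ell$ choose the binary digit of weight $2^\ell$ of every $\alpha_x$, $x\in W$. A node in layer $\ell$ records
\begin{itemize}
\item the initial choices,
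\item the residues of $\floor{\alpha_x/2^\ell}$ modulo $q$ for $x\in W$,
\item for which $x\in W$ we have $\floor{\alpha_x/2^\ell}=\floor{T/2^\ell}$, and
\item the number $G_\ell:=\floor{\alpha_w/2^\ell}-\floor{\alpha_v/2^\ell}-\floor{\tau_e/2^\ell}$, truncated to the range $[-1,2]$.
\end{itemize}
Each record is determined by the previous record and the new digits. For the last item, note that $G_{\ell}-2G_{\ell+1}\in\{-2,-1,0,1\}$, so the inequalities $G_\ell\le-1$ and $G_\ell\ge2$ persist once they hold. We omit all arcs that would violate $\alpha_x\le T$ or the chosen terminal values. A node in layer $0$ is joined to the end node if $y$ is compatible with the sign of $G_0=g_e(\alpha)$. The graph has $O(Lq^4)$ arcs.

Every distribution on the states induces a unit flow in this graph, and every unit flow arises in this way by path decomposition. Each of the quantities $\chi$, $y\chi$, $\zeta_s$, and $y\,g_e$ is a sum of fixed arc weights along the path of a state. Their expectations are therefore linear in the flow. Let $\lambda$ collect the unit flows of all $O(n^2m)$ scopes. Then (F1) and (F2) are polynomially many linear equations in $\lambda$, and the profile is linear in $\lambda$.
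\end{proof}

\subsection{Proof of Lemma~\ref{lem:folding}}\label{ap:folding}

\begin{proof}
An \emph{interval} of level $\ell\in\{0,\dots,L\}$ and index $j\ge0$ is a set $\{j2^\ell,\dots,(j+1)2^\ell-1\}$ with $j2^\ell\le T$. Its \emph{parent} is the interval of level $\ell+1$ containing it. Call an interval of level $\ell$ \emph{near} if one of its elements has distance less than $D2^\ell$ from $Z$. The unique interval of level $L$ is near, and so is the parent of every near interval. Each level has at most $K(2D+1)\le3KD$ near intervals. Call an interval \emph{relevant} if it has level $L$ or a near parent. Each level has at most $6KD$ relevant intervals.

Consider the absolute differences of the indices of two distinct relevant intervals of the same level. There are at most $18L(KD)^2$ such differences, and each is a positive integer below $2^L$. Their product is less than $2^Q$. The least common multiple of $1,\dots,Q$ is at least $2^Q$ for $Q\ge7$~\cite{Nai82}. So some $q\le Q$ does not divide the product, and hence divides none of the differences. We fix this $q$.

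A \emph{cell} of level $\ell$ is a product of intervals of level $\ell$, one for each $x\in X$. It is near if all its intervals are near, and it is relevant if it has level $L$ or a near parent cell. All intervals of a relevant cell are relevant. For a cell $Y$ let $a(Y)\in\{0,\dots,T\}^X$ be its smallest point, and let $Y^\uparrow$ be its parent. Let $\chi_Y$ be the test given by the level of $Y$ and the residues of its indices. By the choice of $q$, distinct relevant cells of the same level have distinct tests. Define
\[
\hat\Phi:=\Phi(0)+\sum_{Y}\bigl(\Phi(a(Y))-\Phi(a(Y^\uparrow))\bigr)\chi_Y ,
\]
where the sum runs over all relevant cells of level less than $L$. The constant function $1$ is a test of level $L$, so $\hat\Phi$ is a linear combination of tests. A cell of level $\ell$ has a coefficient of absolute value at most $\Lambda2^\ell$.

Given $\alpha$, let $Y^*$ be the smallest relevant cell containing $\alpha$, and let $\ell^*$ be its level. All ancestors of $Y^*$ are relevant. So on each level $\ell\ge\ell^*$, the only relevant cell whose test $\alpha$ passes is the cell containing $\alpha$. The terms of these levels, together with $\Phi(0)$, telescope to $\Phi(a(Y^*))$. This value differs from $\Phi(\alpha)$ by at most $\Lambda(2^{\ell^*}-1)$. On each level $\ell<\ell^*$, the point $\alpha$ passes the test of at most one relevant cell. These terms contribute at most $\Lambda(2^{\ell^*}-1)$ in absolute value. Hence
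\[
|\hat\Phi(\alpha)-\Phi(\alpha)|\le2\Lambda(2^{\ell^*}-1).
\]
If $\ell^*=0$, we are done. Otherwise $Y^*$ is not near, since its child containing $\alpha$ is not relevant. Then $d(\alpha_x)\ge D2^{\ell^*}$ for some $x\in X$, and the claim follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:slack}}\label{ap:slack}

\begin{proof}
Let $b'$ arise from $b$ by subtracting $\gamma(i,j)$ from $b_i$ and adding it to $b_j$. This lowers the slack of $H$ only if $i\in H$ and $j\notin H$, and then by $\gamma(i,j)\le\sigma(H)$. So $b'$ is feasible by Theorem~\ref{thm:known}. Let $f$ and $f'$ be flows over time for $b$ and $b'$, with cumulative flows $F_e(\theta):=\int_{-\infty}^\theta f_e$ and $F'_e(\theta):=\int_{-\infty}^\theta f'_e$.

Put $\pi:=\zeta_i(1-\zeta_j)$. For an arc $e=vw$ define
\begin{align*}
\Phi_e^{\mathrm{head}}&:=\pi F'_e(\alpha_w-\tau_e)+(1-\pi)F_e(\alpha_w-\tau_e),\\
\Phi_e^{\mathrm{tail}}&:=\pi F'_e(\alpha_v)+(1-\pi)F_e(\alpha_v).
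\end{align*}
These are functions on $\{i,j,w\}$ and $\{i,j,v\}$, respectively. They are $3U$-Lipschitz, because $\pi$ is $(2/T)$-Lipschitz and the cumulative flows are $U$-Lipschitz with values in $[0,UT]$. The cumulative flows are nondecreasing with slope at most $\nu_e$, so
\[
\nu_e\,g_e^+\ge\Phi_e^{\mathrm{head}}-\Phi_e^{\mathrm{tail}} .
\]
The left-hand side is $2U$-Lipschitz. We use Lemma~\ref{lem:errors}\,(i) three times per arc, with total error $(2U+3U+3U)\beta$:
\begin{align*}
\omega&\ge\sum_{e\in E}\E_{\{i,j\},e}[\nu_e\,g_e^+]-2mU\beta\\
&\ge\sum_{x\in V}\E_{\{i,j,x\}}\Bigl[\sum_{e\in\delta^-(x)}\Phi_e^{\mathrm{head}}-\sum_{e\in\delta^+(x)}\Phi_e^{\mathrm{tail}}\Bigr]-8mU\beta .
\end{align*}
For a non-terminal $x$ the expression in brackets vanishes by flow conservation. For a terminal $x$ it equals $-\zeta_x\bigl(b_x+\pi(b'_x-b_x)\bigr)$ in every state, as one sees by inserting $\alpha_x=0$ and $\alpha_x=T$. Expectations of functions of terminals do not depend on the scope. Moreover, $\pi\zeta_i=\pi$ and $\pi\zeta_j=0$ in every state. The sum over $x$ therefore equals $-b^\top z+\gamma(i,j)p_{ij}$.
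\end{proof}

\subsection{Proof of Lemma~\ref{lem:pinning}}\label{ap:pinning}

\begin{proof}
By Lemma~\ref{lem:slack} and the assumption,
\begin{equation}\label{eq:pairs}
\gamma(i,j)\,p_{ij}\le8mU\beta\qquad\text{for all distinct }i,j\in S .
\end{equation}
Fix a non-terminal node $v$.

\subparagraph*{Step 1: A single window.}
Let $0<h\le T$ and $\theta\in[0,T]$ with $d(\theta)\ge4h$. Define
\[
\pi_{h,\theta}(\alpha_v):=\min\bigl\{1,(2-|\alpha_v-\theta|/h)^+\bigr\}.
\]
This function is $(1/h)$-Lipschitz. It equals $1$ for $|\alpha_v-\theta|\le h$ and $0$ for $|\alpha_v-\theta|\ge2h$. We claim that
\begin{equation}\label{eq:window}
h\,\E_{\{v\}}[\pi_{h,\theta}]\le M\beta .
\end{equation}
Write $\pi:=\pi_{h,\theta}$, $\mu:=h/k^2$, and $H_i:=H_{i,\mu}$. Every $\kappa^{H_i}_v$ is a reference time, so it is at most $\theta-4h$ or at least $\theta+4h$. Let $\Gamma$ be the set of terminals $i$ of the first kind, and let $J:=\bigcup_{i\in\Gamma}H_i$. Since $0\in Z$, we also have $0\le\theta-4h$. Lemma~\ref{lem:union} gives $\kappa^J_v\le\theta-3h$. So Lemma~\ref{lem:compare}\,(i) applies with $C=\{v\}$ and yields
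\begin{equation}\label{eq:first}
h\,\E_{\{v\}}[\pi]\le N\Bigl(h\sum_{i\in S\setminus J}\E_{\{v,i\}}[\pi\zeta_i]+12\beta\Bigr).
\end{equation}
Let $i\in S\setminus J$. Then $i\notin\Gamma$, because $i\in H_i$, and hence $\kappa^{H_i}_v\ge\theta+4h$. The function $\pi\zeta_i$ is $(2/h)$-Lipschitz, as $h\le T$. So Lemma~\ref{lem:compare}\,(ii) applies with $C=\{v,i\}$ and yields
\[
h\,\E_{\{v,i\}}[\pi\zeta_i]\le N\Bigl(h\sum_{j\in H_i}\E_{\{v,i,j\}}[\pi\zeta_i(1-\zeta_j)]+12\beta\Bigr).
\]
The term for $j=i$ vanishes. For every other $j\in H_i$, the expectation is at most $p_{ij}$, and $\gamma(i,j)>\mu$. By~\eqref{eq:pairs} we get $hp_{ij}\le k^2\gamma(i,j)p_{ij}\le8k^2mU\beta$. Using $k\ge2$, it follows that
\[
h\,\E_{\{v,i\}}[\pi\zeta_i]\le N(8k^3mU+12)\beta\le10Nk^3mU\beta .
\]
Inserting this into~\eqref{eq:first} gives $h\,\E_{\{v\}}[\pi]\le N(10Nk^4mU+12)\beta\le M\beta$, which is~\eqref{eq:window}.

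\subparagraph*{Step 2: Summing over the windows.}
Let $\mathcal W$ be the set of pairs $(h,\theta)$ such that $h$ is a power of two with $1/8\le h\le T/5$, and $\theta\in[0,T]$ is a multiple of $h$ with $4h\le d(\theta)\le11h$. There are at most $L+1\le2L$ choices of $h$, and for each of them at most $23K$ choices of $\theta$. So $|\mathcal W|\le46KL$.

Let $a\in\{0,\dots,T\}$ with $d(a)>0$, so that $d(a)\ge1$. Choose the power of two $h$ with $5h\le d(a)<10h$, and put $\theta:=h\floor{a/h}$. Then $(h,\theta)\in\mathcal W$ and $\pi_{h,\theta}(a)=1$. Hence
\[
d(a)\le10\sum_{(h,\theta)\in\mathcal W}h\,\pi_{h,\theta}(a)\qquad\text{for all }a\in\{0,\dots,T\}.
\]
With~\eqref{eq:window} we obtain $\E_{\{v\}}[d(\alpha_v)]\le460KLM\beta$. The function $d$ is $1$-Lipschitz. By Lemma~\ref{lem:errors}\,(i), the expectation of $d(\alpha_v)$ is at most $461KLM\beta$ in every scope containing $v$. Terminals have distance zero from $Z$, and a scope has at most four nodes. Thus $\Delta\le1844KLM\beta$.
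\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ap:main}

\begin{proof}
Let $w:=(\tau,T)\in\R^{m+1}_{\ge0}$. Write $o_{w'}$ for the function $o$ with transit times and time horizon given by $w'$. Consider the cone
\[
\mathcal K:=\bigl\{w'\in\R^{m+1}\bigm|a^\top w'\ge0\text{ for all }a\in\{-1,0,1\}^{m+1}\text{ with }a^\top w\ge0\bigr\}.
\]
It contains $w$ and lies in the nonnegative orthant, so it is pointed. By Cramer's rule, each extreme ray is spanned by an integral vector with entries at most $m!$. By Carath\'eodory's theorem, $w=\sum_j\lambda_jw^j$ for at most $m+1$ such vectors $w^j$ and coefficients $\lambda_j\ge0$.

Fix $X\subseteq S$ and a static flow $x$ that attains $o_w(X)$ in Theorem~\ref{thm:known}\,(i). View $x$ as a circulation, by adding a super-source, a super-sink, and a return arc with profit $T$. The circulation is optimal if, and only if, no simple residual cycle has positive profit. The profit of such a cycle under $w'$ is $a^\top w'$ for a fixed vector $a\in\{-1,0,1\}^{m+1}$. By the definition of $\mathcal K$, the inequality $a^\top w\le0$ implies $a^\top w^j\le0$. So $x$ is optimal for every $w^j$ as well. Its objective value is linear in $w$, and therefore
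\[
o_w(X)=\sum_j\lambda_j\,o_{w^j}(X).
\]
Thus $\B$ is the Minkowski sum of the polytopes for the vectors $w^j$, scaled by $\lambda_j$. If $w^j$ has time horizon $0$, its polytope is $\{0\}$. Otherwise Theorem~\ref{thm:integral} applies with $L=O(m\log(m+1))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:approx}}\label{ap:approx}

\begin{proof}
Let $t:=\lceil2/\varepsilon\rceil$ and $\rho:=\lceil6m/\varepsilon\rceil$. The \emph{class} of arc $e$ is $c_e:=\floor{\log_\rho\nu_e}$. Let $I$ be the set of integers $a$ such that some arc has its class in $\{a,\dots,a+t-1\}$. Then $|I|\le mt$. For $a\in I$ define capacities
\[
\nu^a_e:=\begin{cases}
0&\text{if }c_e<a,\\
\nu_e\text{ rounded up to a multiple of }\rho^{a-1}&\text{if }a\le c_e<a+t,\\
m\rho^{a+t-1}&\text{if }c_e\ge a+t,
\end{cases}
\]
and let $o^a$ be the corresponding function. After division by $\rho^{a-1}$, these capacities are integers of size at most $\rho^{t+1}$. We delete arcs of capacity zero and isolated nodes, giving isolated terminals the supply zero. By Theorem~\ref{thm:main}, the base polytope of $o^a$ has an extended formulation of size $\rho^{O(t)}$.

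Fix $X\subseteq S$ and decompose an optimal static flow for $o(X)$ into paths, discarding cycles. The class of a path is the smallest class of its arcs. The paths with class in $\{a,\dots,a+t-2\}$ have total value at most $m\rho^{a+t-1}$, since each of them uses an arc of capacity less than $\rho^{a+t-1}$. Together they therefore obey the capacities $\nu^a$. Every path is counted for exactly $t-1$ values $a\in I$, so
\[
\sum_{a\in I}o^a(X)\ge(t-1)\,o(X).
\]
On the other hand, every arc satisfies
\[
\sum_{a\in I}\nu^a_e\le t\bigl(\nu_e+\rho^{c_e-1}\bigr)+2m\rho^{c_e-1}\le t\Bigl(1+\frac{3m}{\rho}\Bigr)\nu_e\le t\Bigl(1+\frac\varepsilon2\Bigr)\nu_e .
\]
Adding optimal static flows for the functions $o^a$ gives $\sum_{a\in I}o^a(X)\le t(1+\varepsilon/2)\,o(X)$. The submodular function
\[
\tilde o:=\frac1{t(1+\varepsilon/2)}\sum_{a\in I}o^a
\]
thus satisfies $(1-\varepsilon)o\le\tilde o\le o$. Its base polytope $\tilde\B$ lies between $(1-\varepsilon)\B$ and $\B$. It is a Minkowski sum of at most $mt$ polytopes, each with an extended formulation of size $\rho^{O(t)}$, which proves the theorem.
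\end{proof}

\end{document}
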